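# Extremes of regularly varying random fields over arbitrary index sets: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exceedances of a stationary regularly varying random field over finite sets $\Lambda_n\subset\mathbb Z^k$. Passeggeri and Wintenberger obtained a Poisson cluster limit when $\Lambda_n$ is asymptotically made of countably many finite or periodic shapes. We only require that $\Lambda_n$, seen from a uniformly chosen point, converges in law. Every sequence has a subsequence with this property, and we prove that the property cannot be weakened. The limiting cluster is always the usual spectral tail field, restricted to the limiting random set and renormalized. We give mixing and anti-clustering conditions that are jointly necessary and sufficient for this limit. We also characterize the fields for which it holds over all index sets at once, by asymptotic independence over distant sets and uniform integrability of the number of exceedances.

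**Keywords:** Extremes, Regular variation, Extremal index, Local weak convergence, Max-stable random field

**MSC Classification:** 60G70, 60G60, 60G55

## 1 Introduction

The extremes of a stationary regularly varying field $X=(X_t)_{t\in\mathbb Z^k}$ of index $\alpha$ occur in clusters, whose shape is encoded by the spectral tail field $\Theta$. The theory goes back to Davis and Hsing [DH] and Basrak and Segers [BS] for time series, and to Wu and Samorodnitsky [WS] and Basrak and Planinić [BP] for fields. Its central object is the point random field
$$N_n^\Lambda=\sum_{t\in\Lambda_n}\varepsilon_{X_t/a_n^\Lambda},\qquad |\Lambda_n|\,\mathbb P(|X_0|>a_n^\Lambda)\to1 .$$
Over cubes, and under mixing and anti-clustering conditions, it converges to a Poisson cluster field with clusters distributed as $\Theta/\|\Theta\|_\alpha$.

Stehr and Rønn-Nielsen [SR, RS] treated unions of convex bodies growing in all directions. Forster and Oesting [FO] treated a fixed finite set of sites observed over time. The most general result we know is that of Passeggeri and Wintenberger [PW]. Their Condition $(\mathcal D^\Lambda)$ asks that only countably many shapes be seen asymptotically from the points of $\Lambda_n$, and they show that these shapes are finite unions of translated lattices. This excludes a grid with independently missing observations, and a discretized line of irrational slope. When the shapes are not lattices, their cluster representation uses new tail fields attached to finite sets, together with a summability condition.

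We replace $(\mathcal D^\Lambda)$ by the convergence in law of $\Lambda_n-U_n$ to a random set $\Xi$, where $U_n$ is uniform on $\Lambda_n$. The limit of $N_n^\Lambda$ is then
$$N^\Xi=\sum_{i\ge1}\sum_{t\in\mathbb Z^k}\varepsilon_{\Gamma_i^{-1/\alpha}Q_{i,t}},\qquad Q=\frac{\Theta\,\mathbf 1_\Xi}{\big(\sum_{t\in\Xi}|\Theta_t|^\alpha\big)^{1/\alpha}},$$
with $\Xi$ independent of $\Theta$. Each of our three main results is an equivalence.

* **A given field over given sets (Theorem 6).** We have $N_n^\Lambda\stackrel d\to N^\Xi$ if and only if a mixing condition and a weak anti-clustering condition hold for some system of blocks. Under mixing alone, convergence of the maximum with the predicted extremal index already implies $N_n^\Lambda\stackrel d\to N^\Xi$. The convergence theorems of [PW] are special cases.
* **The condition on the sets (Theorem 8).** There is one max-stable field for which $N_n^\Lambda$ converges if and only if $\Lambda_n-U_n$ does.
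* **All sets at once (Theorem 9).** A field has the limit $N^\Xi$ over every such sequence if and only if its exceedances over distant sets are asymptotically independent and their number is uniformly integrable. Neither blocks nor anti-clustering appear. In particular, $\rho^*$-mixing with no rate is enough.

The mode of convergence of the sets is that of Benjamini and Schramm [BeS]. The limits are point-stationary in the sense of Thorisson [T], or unimodular in that of Aldous and Lyons [AL]. The Palm approach to tail fields that we use is due to Planinić [P] and Last [L]. Randomly thinned clusters were found by Sarkar and Roy [SaR] for stable fields over balls of a free group. Our starting point is that $\Theta\mathbf 1_\Xi$ again satisfies the time change formula, so that no analysis of the shapes is needed.

Section 2 contains the notation and assumptions, and Section 3 describes the limits of index sets. Section 4 treats a given sequence of sets and Section 5 all sequences simultaneously. Section 6 applies the results to the extremal index and to max-stable fields. The proofs are in Sections 7 to 9.

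## 2 Preliminaries, notation and main assumptions

Let $X$ be an $\mathbb R^d$-valued stationary field on $\mathbb Z^k$, regularly varying with index $\alpha>0$. We use the sup norm $\|\cdot\|$ on $\mathbb Z^k$ and put $K_l=\{t:\|t\|\le l\}$. We fix a translation invariant total order $\prec$ and put $A^+=\{t\in A:t\succ0\}$.

The space $(\mathbb R^d)^{\mathbb Z^k}$ carries the product topology. For $x$ in it, $x\mathbf 1_A$ equals $x$ on $A$ and $0$ elsewhere, and
$$\tau_sx=(x_{t+s})_t,\qquad \|x\|_{A,\alpha}^\alpha=\sum_{t\in A}|x_t|^\alpha,\qquad \|x\|_\alpha=\|x\|_{\mathbb Z^k,\alpha},\qquad \kappa(x)=|\{t:|x_t|>1\}| .$$
We use the convention $1/\infty=0$.

Let $p(u)=\mathbb P(|X_0|>u)$, and choose $(a_n)$ with $np(a_n)\to1$. Index sets $\Lambda_n$ are finite with $|\Lambda_n|\to\infty$, and $a_n^\Lambda=a_{|\Lambda_n|}$. Point random fields live on $\mathbb R^d\setminus\{0\}$. The class $\mathbb C_K^+$ consists of the continuous functions $g\ge0$ with compact support in that space, extended by $g(0)=0$. For finite $A$ we write
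$$M_A=\max_{t\in A}|X_t|,\qquad S_{A,u}=|\{t\in A:|X_t|>u\}|,\qquad \Psi_{A,u}(g)=\mathbb E\,e^{-\sum_{t\in A}g(X_t/u)},$$
with $M_\emptyset=0$. If $g$ vanishes on $\{|z|\le\delta\}$ and $A\subset A'$, then
$$0\le\Psi_{A,u}(g)-\Psi_{A',u}(g)\le|A'\setminus A|\,p(\delta u).\tag{1}$$

### 2.1 Spectral tail fields

**Theorem 1** ([WS, Sections 2 and 3]). *As $u\to\infty$, the law of $X/u$ given $|X_0|>u$ converges to that of a field $Y$. We have $\mathbb P(|Y_0|>y)=y^{-\alpha}$ for $y\ge1$, and $\Theta=Y/|Y_0|$ is independent of $|Y_0|$. For every $s$ and every measurable $h\ge0$ that is homogeneous of degree $0$,*
$$\mathbb E\big[h(\Theta)|\Theta_s|^\alpha\big]=\mathbb E\big[h(\tau_{-s}\Theta)\mathbf 1(\Theta_{-s}\ne0)\big].\tag{2}$$

### 2.2 Condition $(\mathcal L^\Lambda)$ on the index set

The subsets of $\mathbb Z^k$ form the compact metrizable space $\{0,1\}^{\mathbb Z^k}$. For a finite nonempty set $A$, let $\Xi_A=A-U$ with $U$ uniform on $A$. Random sets denoted by the letter $\Xi$ contain $0$ and are independent of $X$ and $Y$.

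**Condition $(\mathcal L^\Lambda)$.** *The sets $\Xi_{\Lambda_n}$ converge in law to a random set $\Xi$, called the local limit of $(\Lambda_n)$.*

By compactness, every sequence has a subsequence satisfying $(\mathcal L^\Lambda)$. For comparison, Condition $(\mathcal D^\Lambda)$ of [PW] asks for countably many distinct sets $\mathcal D_i$ and weights $\lambda_i>0$ of sum one such that
$$\lim_{l\to\infty}\lim_{n\to\infty}\mathbb P(\Xi_{\Lambda_n}^+\cap K_l=\mathcal D_i\cap K_l)=\lambda_i\quad\text{for all }i.$$

**Example 1.** Let $\Omega$ be a stationary ergodic random set of positive density, and let $\Lambda_n=\Omega\cap[1,n]^k$. By the ergodic theorem, almost every realization has as local limit the set $\Omega$ conditioned on $0\in\Omega$. If the sites are kept independently with probability $\pi\in(0,1)$, the law of $\Xi^+$ has no atom, so $(\mathcal D^\Lambda)$ fails.

**Example 2.** Let $\Lambda_n=\{(j,\lfloor\beta j\rfloor):1\le j\le n\}$ with $\beta$ irrational. By Weyl's theorem, the local limit is $\{(j,\lfloor\beta j+W\rfloor):j\in\mathbb Z\}$ with $W$ uniform on $[0,1)$. For the lexicographic order $\Xi^+$ determines $W$, and $(\mathcal D^\Lambda)$ fails again.

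### 2.3 Mixing and anti-clustering conditions

Assume $(\mathcal L^\Lambda)$. Consider nonempty finite sets $B_{n,1},\dots,B_{n,k_n}$, with repetitions allowed. Let $\tilde\Xi_n=B_{n,i}-t$, where $(i,t)$ is uniform among the pairs with $t\in B_{n,i}$. We call $\mathcal B=(B_{n,i})$ a *block system* if
$$b_n:=\sum_i|B_{n,i}|\sim|\Lambda_n|,\qquad \max_i|B_{n,i}|=o(|\Lambda_n|),\qquad\tilde\Xi_n\stackrel d\to\Xi .$$

**Condition $\mathcal A(\mathcal B)$.** *For every $g\in\mathbb C_K^+$,*
$$\Psi_{\Lambda_n,a_n^\Lambda}(g)-\prod_i\Psi_{B_{n,i},a_n^\Lambda}(g)\to0 .$$

**Condition $\mathrm{AC}(\mathcal B)$.** *For every $\delta>0$, with $u_n=\delta a_n^\Lambda$,*
$$\lim_{l\to\infty}\limsup_{n\to\infty}\mathbb P\Big(M_{\tilde\Xi_n^+\cap K_l}\le u_n<M_{\tilde\Xi_n^+\setminus K_l}\ \Big|\ |X_0|>u_n\Big)=0 .$$

The second condition is an averaged form of those of O'Brien [O] and of Chernick, Hsing and McCormick [CHM]. It does not force $\Theta_t\to0$.

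The blocks of [PW] are $k_n=\lfloor|\Lambda_n|/|\Lambda_{r_n}|\rfloor$ copies of $\Lambda_{r_n}$, where $r_n,k_n\to\infty$. They form a block system, for which $\mathcal A(\mathcal B)$ is the condition $\mathcal A^\Lambda(a_n^\Lambda)$ of that paper. Its condition $(\mathrm{AC}^\Lambda_\succeq)$ reads
$$\lim_{l\to\infty}\limsup_{n\to\infty}\mathbb P\big(M_{(\Lambda_{r_n}-\Lambda_{r_n})^+\setminus K_l}>u_n\ \big|\ |X_0|>u_n\big)=0,\tag{3}$$
and it implies $\mathrm{AC}(\mathcal B)$.

## 3 Local properties of the index sets

**Proposition 2.** *The following are equivalent:*

1. *Condition $(\mathcal L^\Lambda)$ holds;*
2. *$\Xi_{\Lambda_n}^+$ converges in law;*
3. *$|\Lambda_n+A|/|\Lambda_n|$ converges for every finite set $A$.*

*Condition $(\mathcal D^\Lambda)$ holds if and only if these hold and the law of $\Xi^+$ is purely atomic.*

We call $\Xi$ *point-stationary* if, for all $s\in\mathbb Z^k$ and all measurable $f\ge0$,
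$$\mathbb E[f(\Xi)\mathbf 1(s\in\Xi)]=\mathbb E[f(\Xi+s)\mathbf 1(-s\in\Xi)].\tag{4}$$

**Proposition 3.** *Every $\Xi_A$ is point-stationary. A random set is a local limit if and only if it is point-stationary.*

This is a version of the approximation of amenable unimodular networks by finite ones [AL]. The next lemma provides block systems inside any index set.

**Lemma 4.** *Assume $(\mathcal L^\Lambda)$. Let $\ell_n\le r_n$ be integers with $\ell_n\to\infty$, $\ell_n=o(r_n)$ and $r_n^k=o(|\Lambda_n|)$. For suitable $v_n\in\mathbb Z^k$, the nonempty sets among*
$$\Lambda_n\cap\big(v_n+r_nj+\{0,\dots,r_n-\ell_n\}^k\big),\qquad j\in\mathbb Z^k,$$
*form a block system. They are at mutual distance at least $\ell_n$.*

We call these *cubic blocks*.

## 4 Main results expressed using the spectral tail field

### 4.1 The spectral cluster field over a random set

For a point-stationary $\Xi$, put $Q=\Theta\mathbf 1_\Xi/\|\Theta\|_{\Xi,\alpha}$, with $Q=0$ when the norm is infinite. Let $(Q_i)$ be iid copies of $Q$, independent of the points $(\Gamma_i)$ of a unit rate Poisson process on $(0,\infty)$. Define $N^\Xi$ as in the introduction, discarding the points at $0$. Its Laplace functional is $e^{-\Phi_\Xi(g)}$, where
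$$\Phi_\Xi(g)=\int_0^\infty\mathbb E\Big[1-e^{-\sum_tg(yQ_t)}\Big]d(-y^{-\alpha}).$$
With $\vartheta_\Xi=\mathbb E\sup_t|Q_t|^\alpha$, the number of its points in $\{|z|>\delta\}$ satisfies
$$\mathbb P\big(N^\Xi(|z|>\delta)=0\big)=e^{-\vartheta_\Xi\delta^{-\alpha}},\qquad\mathbb E\,N^\Xi(|z|>\delta)=\delta^{-\alpha}\,\mathbb P(\|\Theta\|_{\Xi,\alpha}<\infty).\tag{5}$$

**Proposition 5.** *For every point-stationary $\Xi$ and every $g\in\mathbb C_K^+$,*
$$\Phi_\Xi(g)=\int_0^\infty\mathbb E\Big[e^{-\sum_{t\in\Xi^+}g(y\Theta_t)}\big(1-e^{-g(y\Theta_0)}\big)\Big]d(-y^{-\alpha}),$$
$$\vartheta_\Xi=\mathbb E\Big[\frac1{\kappa(Y\mathbf 1_\Xi)}\Big]=\mathbb P\Big(\sup_{t\in\Xi^+}|Y_t|\le1\Big).$$

When $\Xi^+$ is purely atomic, the first formula is that of [PW, Theorem 10].

### 4.2 Convergence of the point random field

**Theorem 6.** *Assume $(\mathcal L^\Lambda)$.*

(I) *If a block system $\mathcal B$ satisfies $\mathcal A(\mathcal B)$, the following are equivalent:*

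* (a) *$N_n^\Lambda\stackrel d\to N^\Xi$;*
* (b) *$\mathbb P(M_{\Lambda_n}\le\delta a_n^\Lambda)\to e^{-\vartheta_\Xi\delta^{-\alpha}}$ for every $\delta>0$;*
* (c) *$\mathrm{AC}(\mathcal B)$ holds.*

(II) *There is always a system of cubic blocks satisfying $\mathrm{AC}(\mathcal B)$. With no assumption on the dependence of $X$, (a) holds if and only if some block system satisfies both $\mathcal A(\mathcal B)$ and $\mathrm{AC}(\mathcal B)$.*

**Corollary 7.** *Assume $(\mathcal L^\Lambda)$ and the conditions $\mathcal A^\Lambda(a_n^\Lambda)$ and $(\mathrm{AC}^\Lambda_\succeq)$ of [PW]. Then $N_n^\Lambda\stackrel d\to N^\Xi$. Under $(\mathcal D^\Lambda)$, one may replace $(\mathrm{AC}^\Lambda_\succeq)$ by the condition $(\mathrm{AC}^\Lambda_{\succeq,I^*})$ of [PW], recalled in Section 8.3.*

Thus the convergence in Theorems 10, 12, 17 and 19 of [PW] follows from Theorem 6, and their summability condition $(A_\rho^\Lambda)$ is not needed. When (c) fails, other limits may occur. We do not classify them, except for max-stable fields in Theorem 12.

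### 4.3 Necessity of the condition on the index set

Let $(Z_t)$ be iid with $\mathbb P(Z_0\le u)=e^{-1/u}$.

**Theorem 8.** (I) *Condition $(\mathcal L^\Lambda)$ holds if and only if $M_{\Lambda_n}/a_n^\Lambda$ converges in law for each of the fields $X_t=\max_{s\in A}Z_{t+s}$, with $A$ finite and nonempty.*

(II) *There is a stationary max-stable field such that, for every sequence $(\Lambda_n)$, $N_n^\Lambda$ converges in law if and only if $(\mathcal L^\Lambda)$ holds. The limit is $N^\Xi$, and its law determines the law of $\Xi$.*

For the field in (II), the limits over the sets of Examples 1 and 2 that violate $(\mathcal D^\Lambda)$ cannot be obtained from any sequence satisfying $(\mathcal D^\Lambda)$.

## 5 Point random field convergence over all index sets

The following two conditions concern the field alone.

**Condition (IM).** *For every $g\in\mathbb C_K^+$, as $n$ and $\ell$ both tend to infinity,*
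$$\sup\Big\{\big|\Psi_{A\cup B,a_n}(g)-\Psi_{A,a_n}(g)\Psi_{B,a_n}(g)\big|:\ |A|+|B|\le n,\ \operatorname{dist}(A,B)\ge\ell\Big\}\to0 .$$

**Condition (UI).** *For every $\delta>0$, the family $\{S_{A,\delta a_n}:n\ge1,\ |A|\le n\}$ is uniformly integrable.*

The sets in (IM) may be interlaced. The relevance of uniform integrability to the extremal index is known from Smith's example [S].

**Theorem 9.** *The following are equivalent:*

* (i) *$N_n^\Lambda\stackrel d\to N^\Xi$ for every sequence $(\Lambda_n)$ satisfying $(\mathcal L^\Lambda)$;*
* (ii) *$\|\Theta\|_\alpha<\infty$ a.s., and for every $g\in\mathbb C_K^+$,*
$$\sup_{|A|=n}\big|\Psi_{A,a_n}(g)-e^{-\Phi_{\Xi_A}(g)}\big|\to0;$$
* (iii) *(IM) and (UI) hold.*

Statement (ii) is a Poisson cluster approximation with no condition at all on the index set. By Proposition 3, the possible limits for such a field are exactly the $N^\Xi$ with $\Xi$ point-stationary.

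**Remark 1.** Neither condition in (iii) can be dropped. The field $X_t\equiv Z_0$ satisfies (IM) but not (UI). The field $X_t=WZ_t$, with $W$ uniform on $\{1,2\}$ and independent of $(Z_t)$, satisfies (UI). Its limit is a mixed Poisson field while $N^\Xi$ is Poisson, so (IM) fails.

Let $\rho^*(\ell)$ be the supremum of the maximal correlation between $\sigma(X_t:t\in A)$ and $\sigma(X_t:t\in B)$ over all sets with $\operatorname{dist}(A,B)\ge\ell$. Let $\mathfrak a(\ell)$ be the largest, over $j\le k$, of the strong mixing coefficients between $\sigma(X_t:t_j\le0)$ and $\sigma(X_t:t_j\ge\ell)$.

**Corollary 10.** *The statements of Theorem 9 hold in each of the following cases.*

1. *$\rho^*(\ell)\to0$.*
2. *There are $m$-dependent fields $X^{(m)}$, jointly stationary with $X$, such that for all $\epsilon>0$,*
$$\lim_{m\to\infty}\limsup_{n\to\infty} n\,\mathbb P(|X_0-X_0^{(m)}|>\epsilon a_n)=0 .$$
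3. *There are $\ell_n\to\infty$ and $r_n$ with $\ell_n=o(r_n)$, $r_n^k=o(n)$ and $n\,\mathfrak a(\ell_n)\to0$, such that for all $\delta>0$,*
$$\lim_{l\to\infty}\limsup_{n\to\infty}\mathbb P\big(M_{K_{r_n}\setminus K_l}>\delta a_n\ \big|\ |X_0|>\delta a_n\big)=0 .$$

By Bradley [B2], case 1 is equivalent to strong mixing over arbitrary pairs of distant sets. Case 3 uses only the usual anti-clustering condition for cubes.

## 6 Applications

### 6.1 The extremal index

A number $\theta^\Lambda$ is the $\Lambda$-extremal index of $X$ if $\mathbb P(M_{\Lambda_n}\le\delta a_n^\Lambda)\to e^{-\theta^\Lambda\delta^{-\alpha}}$ for all $\delta>0$.

**Corollary 11.** *Assume (IM) and (UI). Under $(\mathcal L^\Lambda)$,*
$$\theta^\Lambda=\mathbb E\left[\frac{\sup_{t\in\Xi}|\Theta_t|^\alpha}{\sum_{t\in\Xi}|\Theta_t|^\alpha}\right].$$
*The extremal indices of $X$ over all sequences of index sets form exactly the interval $[\vartheta_{\mathbb Z^k},1]$, and $\vartheta_{\mathbb Z^k}>0$.*

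Hence cubes minimize the extremal index.

**Example 3** (continuing Example 1). If the sites are kept independently with probability $\pi$, then $\kappa(Y\mathbf 1_\Xi)-1$ is binomial given $Y$. Proposition 5 gives
$$\theta^\Lambda=\mathbb E\left[\frac{1-(1-\pi)^{\kappa(Y)}}{\pi\,\kappa(Y)}\right].$$
Time series with randomly missing values were studied by Weissman and Cohen [WC].

### 6.2 Max-stable random fields

Let $X_t=\max_i\Gamma_i^{-1}V_{i,t}$ be stationary, where the $V_i$ are iid copies of a nonnegative field $V$ with $\mathbb EV_t=1$, independent of $(\Gamma_i)$. Then $\alpha=1$, and we take $a_n=n$. For a point-stationary $\Xi$, consider the condition
$$\mathbb P\big(\|\Theta\|_{\Xi,\alpha}<\infty,\ \|\Theta\|_\alpha=\infty\big)=0.\tag{6}$$

**Theorem 12.** *Let $X$ be a stationary max-stable field as above.*

(I) *If $|A|=n$ and $g\in\mathbb C_K^+$ vanishes on $\{|z|\le\delta\}$, then*
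$$\big|\Psi_{A,n}(g)-e^{-\Phi_{\Xi_A}(g)}\big|\le\frac1{2n\delta^2}.$$

(II) *We have $N_n^\Lambda\stackrel d\to N^\Xi$ for every sequence with local limit $\Xi$ if and only if (6) holds.*

No mixing is assumed. Condition (6) always holds for $\Xi=\mathbb Z^k$. It holds for every $\Xi$ exactly when $\|\Theta\|_1<\infty$ a.s., which is the dissipative case [DK, DHS].

## 7 Proofs in Section 3

### 7.1 Proof of Proposition 2

For finite nonempty $A$, let $c_n(A)=|\{t:t+A\subset\Lambda_n\}|/|\Lambda_n|$. This is invariant under translations of $A$, and it equals $\mathbb P(A\subset\Xi_{\Lambda_n})$ when $0\in A$. Inclusion probabilities determine the law of a random set. So by compactness, statement 1 is equivalent to the convergence of all the $c_n(A)$.

Every $A$ has a translate whose least element is $0$. For that translate, $c_n(A)=\mathbb P(A\setminus\{0\}\subset\Xi_{\Lambda_n}^+)$. This gives the equivalence with statement 2. The equivalence with statement 3 follows by induction on $|A|$ from
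$$\frac{|\Lambda_n-A|}{|\Lambda_n|}=\sum_{\emptyset\ne A'\subset A}(-1)^{|A'|+1}c_n(A').$$

The sets $\{D:D\cap K_l=\mathcal D_i\cap K_l\}$ are open and closed, and they decrease to $\{\mathcal D_i\}$. Under $(\mathcal D^\Lambda)$, every limit point of the laws of $\Xi_{\Lambda_n}^+$ therefore gives mass $\lambda_i$ to $\mathcal D_i$, so it equals $\sum_i\lambda_i\varepsilon_{\mathcal D_i}$. The same observation proves the converse. ∎

### 7.2 Proof of Proposition 3

For $\Xi_A$, identity (4) is the substitution $t\mapsto t+s$ in a sum over $\{t:t\in A,\ t+s\in A\}$. It passes to weak limits when $f$ depends on finitely many sites, and it then extends to all $f$.

Conversely, let $\Xi$ be point-stationary. Let $U$ be uniform on $C=\{0,\dots,r-1\}^k$ and independent of $\Xi$, and put $\Xi^{(r)}=\Xi\cap(C-U)$. Then
$$\mathbb E[f(\Xi^{(r)})\mathbf 1(s\in\Xi^{(r)})]=r^{-k}\sum_{u:\ u,\,u+s\in C}\mathbb E\big[f(\Xi\cap(C-u))\mathbf 1(s\in\Xi)\big].$$
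Applying (4) and substituting $u'=u+s$ shows that $\Xi^{(r)}$ is point-stationary. In particular, $\mathbb P(\Xi^{(r)}=B)=\mathbb P(\Xi^{(r)}=B-s)$ whenever $0,s\in B$. Hence the law of $\Xi^{(r)}$ is a finite mixture of laws of sets $\Xi_B$, with some weights $w_B$.

Let $A_m$ be the union of $\lfloor mw_B/|B|\rfloor$ translates of each $B$, placed at mutual distance larger than $m$. Then $\Xi_{A_m}\stackrel d\to\Xi^{(r)}$ as $m\to\infty$. Since $\Xi^{(r)}\stackrel d\to\Xi$ as $r\to\infty$, a diagonal argument concludes. ∎

### 7.3 Proof of Lemma 4

If $v$ is uniform on $\{0,\dots,r_n-1\}^k$, the cubes miss a given point with probability at most $k\ell_n/r_n$. So for some $v_n$ they miss only $o(|\Lambda_n|)$ points of $\Lambda_n$. Each block has at most $r_n^k$ points.

Fix $l<\ell_n$ and let $t\in B_{n,i}$. Then $(B_{n,i}-t)\cap K_l=(\Lambda_n-t)\cap K_l$ unless $t$ is within distance $l$ of a missed point of $\Lambda_n$. There are $o(|\Lambda_n|)$ such $t$, so $\tilde\Xi_n\stackrel d\to\Xi$. ∎

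## 8 Proofs in Sections 4 and 5

For a point-stationary $\Xi$, write $\eta=Y\mathbf 1_\Xi$. For a function $w\ge0$, write $\bar w=\sum_sw\circ\tau_s$. If $g\in\mathbb C_K^+$ vanishes on $\{|z|\le\delta\}$, put
$$H_g(x)=1-e^{-\sum_tg(\delta x_t)}.$$
This function is shift invariant and vanishes on $\{\kappa=0\}$. All functions below are measurable.

### 8.1 Proof of Proposition 5

For $\Xi=\mathbb Z^k$, the next lemma is known in various forms [J, DHS, P, L].

**Lemma 13.** *Let $\Xi$ be point-stationary.*

* (a) *If $w\ge0$ vanishes on $\{|x_0|\le1\}$ and $\bar w$ is bounded, then $w(\eta)=0$ a.s. on $\{\kappa(\eta)=\infty\}$, and $\mathbb Ew(\eta)=\mathbb E[\bar w(\eta)/\kappa(\eta)]$.*
* (b) *Almost surely, $\kappa(\eta)<\infty$ if and only if $\|\Theta\|_{\Xi,\alpha}<\infty$.*
* (c) *If $H\ge0$ is bounded, shift invariant and vanishes on $\{\kappa=0\}$, then*
$$\mathbb E\Big[\frac{H(\eta)}{\kappa(\eta)}\Big]=\int_0^\infty\mathbb EH(yQ)\,d(-y^{-\alpha}).$$

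**Proof.** Put $\Theta'=\Theta\mathbf 1_\Xi$. Apply (2) given $\Xi$, and then (4) given $\Theta$. For $h\ge0$ homogeneous of degree $0$, this gives
$$\begin{aligned}\mathbb E[h(\Theta')|\Theta'_s|^\alpha]&=\mathbb E\big[h((\tau_{-s}\Theta)\mathbf 1_\Xi)\,\mathbf 1(\Theta_{-s}\ne0,\ s\in\Xi)\big]\\&=\mathbb E\big[h((\tau_{-s}\Theta)\mathbf 1_{\Xi+s})\,\mathbf 1(\Theta_{-s}\ne0,\ -s\in\Xi)\big]\\&=\mathbb E\big[h(\tau_{-s}\Theta')\mathbf 1(\Theta'_{-s}\ne0)\big].\end{aligned}\tag{7}$$

Define $\nu(F)=\int_0^\infty\mathbb EF(y\Theta')\,d(-y^{-\alpha})$. The restriction of $\nu$ to $\{|x_0|>1\}$ is the law of $\eta$. Taking $h(x)=|x_s|^{-\alpha}\mathbf 1(x_s\ne0)\int_0^\infty F(yx)\,d(-y^{-\alpha})$ in (7) yields
$$\nu\big(F\,\mathbf 1(x_s\ne0)\big)=\nu\big((F\circ\tau_{-s})\,\mathbf 1(x_{-s}\ne0)\big).$$
Let $v=\mathbf 1(|x_0|>1)$, so that $\bar v=\kappa$. Let $G\ge0$ be shift invariant, and let $w\ge0$ vanish on $\{x_0=0\}$. Choosing $F=Gv\,(w\circ\tau_s)$ and summing over $s$, we obtain
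$$\nu(Gv\bar w)=\nu(Gw\kappa).\tag{8}$$

(a) With $G=\mathbf 1(\kappa=\infty)$, the left side of (8) is finite. So $w(\eta)=0$ a.s. on $\{\kappa(\eta)=\infty\}$. The choice $G=\mathbf 1(1\le\kappa<\infty)/\kappa$ then gives the formula.

(b) A finite norm clearly implies $\kappa(\eta)<\infty$. For the converse, let $D$ be the set of those $x$ with $\|x\|_\alpha=\infty$ for which $\sup_t|x_t|$ is attained at a finite number $m(x)\ge1$ of sites. Let
$$h(x)=\mathbf 1\big(x\in D,\ |x_0|=\sup\nolimits_t|x_t|\big)/m(x).$$
Summing (7) over $s$ gives $\mathbb E[h(\Theta')\|\Theta'\|_\alpha^\alpha]=\mathbb P(\Theta'\in D)$. The left side is $0$ or $\infty$, so both sides vanish. Finally, $\kappa(\eta)<\infty$ and $\|\Theta'\|_\alpha=\infty$ together imply $\Theta'\in D$.

(c) In (8), take $w=|x_0|^\alpha$. Take $G=H/(\kappa\|x\|_\alpha^\alpha)$ on $\{\kappa\ge1,\ \|x\|_\alpha<\infty\}$ and $G=0$ elsewhere. By (b), the left side is $\mathbb E[H(\eta)/\kappa(\eta)]$. The right side is
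$$\mathbb E\Big[\|\Theta'\|_\alpha^{-\alpha}\int_0^\infty H(y\Theta')\,d(-y^{-\alpha});\ \|\Theta'\|_\alpha<\infty\Big],$$
and rescaling $y$ by $\|\Theta'\|_\alpha$ concludes. ∎

Part (c), applied to $H=\mathbf 1(\kappa\ge1)$ and to $H=H_g$, gives
$$\vartheta_\Xi=\mathbb E\Big[\frac1{\kappa(\eta)}\Big],\qquad\Phi_\Xi(g)=\delta^{-\alpha}\,\mathbb E\Big[\frac{H_g(\eta)}{\kappa(\eta)}\Big].\tag{9}$$
Now apply part (a) to
$$w=\mathbf 1\big(|x_0|>1,\ \sup\nolimits_{t\succ0}|x_t|\le1\big)\quad\text{and to}\quad w=\big(1-e^{-g(\delta x_0)}\big)e^{-\sum_{t\succ0}g(\delta x_t)}.$$
In both cases $\bar w\le1$; in the second this follows by telescoping over finite sets of sites. When $1\le\kappa<\infty$, the function $\bar w$ equals $1$ in the first case and $H_g$ in the second. Together with (9), this proves the proposition. ∎

### 8.2 Proof of Theorem 6

The key fact is that a single scalar controls the whole Laplace functional.

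**Lemma 14.** *Let $\eta_n$ be random fields with $|\eta_{n,0}|>1$ and $\eta_n\stackrel d\to\eta$. Then $\limsup_n\mathbb E[1/\kappa(\eta_n)]\le\vartheta_\Xi$. If $\mathbb E[1/\kappa(\eta_n)]\to\vartheta_\Xi$, then*
$$\mathbb E[H_g(\eta_n)/\kappa(\eta_n)]\to\mathbb E[H_g(\eta)/\kappa(\eta)].$$

**Proof.** Let $\kappa_l(x)=\kappa(x\mathbf 1_{K_l})$ and $H_l(x)=H_g(x\mathbf 1_{K_l})$. Since $|Y_0|$ has a density and is independent of $\Theta$, almost surely no coordinate of $\eta$ has norm $1$. Hence the expectations of $1/\kappa_l$ and of $H_l/\kappa_l$ at $\eta_n$ converge to those at $\eta$. As $1/\kappa_l\downarrow1/\kappa$, the first claim follows.

For every integer $m\ge1$, we have on $\{|x_0|>1\}$
$$\Big|\frac{H_g}\kappa-\frac{H_l}{\kappa_l}\Big|\le\frac{\mathbf 1(\kappa>\kappa_l)}{\kappa_l}\le\frac1m+(m+1)\Big(\frac1{\kappa_l}-\frac1\kappa\Big).$$
The first inequality holds because $H_g=H_l$ when $\kappa=\kappa_l$. The second is clear if $\kappa_l>m$. If $\kappa_l\le m$ and $\kappa>\kappa_l$, it follows from $1/\kappa_l-1/\kappa\ge1/(\kappa_l(\kappa_l+1))$.

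Take expectations at $\eta_n$ and at $\eta$. Then let $n$, $l$ and $m$ tend to infinity, in this order. ∎

*Step 1: reformulation of $\mathrm{AC}(\mathcal B)$.* Fix a block system and $\delta>0$, and let $u_n=\delta a_n^\Lambda$. Let $\eta_n$ have the law of $u_n^{-1}X\mathbf 1_{\tilde\Xi_n}$ given $|X_0|>u_n$. Then $\eta_n\stackrel d\to\eta$.

Let $H$ be as in Lemma 13(c). For finitely supported $x$, we can write $H(x)=\sum_{t:|x_t|>1}H(x)/\kappa(x)$. By stationarity,
$$\sum_i\mathbb EH(u_n^{-1}X\mathbf 1_{B_{n,i}})=b_np(u_n)\,\mathbb E\Big[\frac{H(\eta_n)}{\kappa(\eta_n)}\Big],\qquad b_np(u_n)\to\delta^{-\alpha}.\tag{10}$$
Put $\theta_n(\delta)=\mathbb E[1/\kappa(\eta_n)]$. Take $H=\mathbf 1(\kappa\ge1)$ in (10), and also split $\{M_{B_{n,i}}>u_n\}$ according to the last exceedance. This gives
$$\theta_n(\delta)=\frac{\sum_i\mathbb P(M_{B_{n,i}}>u_n)}{b_np(u_n)}=\mathbb P\big(M_{\tilde\Xi_n^+}\le u_n\ \big|\ |X_0|>u_n\big).\tag{11}$$
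The probability in $\mathrm{AC}(\mathcal B)$ therefore equals $\vartheta^{(l)}-\theta_n(\delta)+o(1)$, where
$$\vartheta^{(l)}=\mathbb P\Big(\max_{t\in\Xi^+\cap K_l}|Y_t|\le1\Big)\downarrow\vartheta_\Xi$$
by Proposition 5. Since $\limsup_n\theta_n(\delta)\le\vartheta_\Xi$ by Lemma 14, we conclude that
$$\mathrm{AC}(\mathcal B)\iff\theta_n(\delta)\to\vartheta_\Xi\ \text{ for every }\delta>0.\tag{12}$$

The derivation of (10) also applies to the single set $\Lambda_n$. With Lemma 14, it shows that under $(\mathcal L^\Lambda)$ alone,
$$\limsup_n\mathbb P(M_{\Lambda_n}>u_n)\le\vartheta_\Xi\delta^{-\alpha}.\tag{13}$$

*Step 2: (c) implies (a).* Assume $\mathrm{AC}(\mathcal B)$. By (12), Lemma 14, (10) and (9),
$$\sum_i\big(1-\Psi_{B_{n,i},a_n^\Lambda}(g)\big)\to\Phi_\Xi(g).\tag{14}$$
The terms of the sum tend to $0$ uniformly, by (1). Hence $\prod_i\Psi_{B_{n,i},a_n^\Lambda}(g)\to e^{-\Phi_\Xi(g)}$. So under $\mathrm{AC}(\mathcal B)$, statement (a) is equivalent to $\mathcal A(\mathcal B)$.

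*Step 3: (a) implies (b).* By (5), $N^\Xi$ has almost surely no point on a given sphere. The mean numbers of points of $N_n^\Lambda$ and of $N^\Xi$ in $\{|z|>R\}$ are at most $R^{-\alpha}+o(1)$. So (a) implies, without any mixing,
$$S_{\Lambda_n,u_n}\stackrel d\to N^\Xi(|z|>\delta).\tag{15}$$
By (5), this gives (b).

*Step 4: (b) implies (c).* Choose $g_j\in\mathbb C_K^+$ that vanishes on $\{|z|\le\delta\}$ and equals $j$ on $\{\delta+1/j\le|z|\le j\}$. For every finite $B$,
$$0\le\Psi_{B,a_n^\Lambda}(g_j)-\mathbb P(M_B\le u_n)\le|B|\epsilon_{n,j},$$
where
$$\epsilon_{n,j}=e^{-j}p(u_n)+p(u_n)-p\big((\delta+1/j)a_n^\Lambda\big)+p(ja_n^\Lambda).$$
By regular variation, $\lim_j\limsup_n|\Lambda_n|\epsilon_{n,j}=0$. Hence $\mathcal A(\mathcal B)$ and (11) give
$$\mathbb P(M_{\Lambda_n}\le u_n)=\prod_i\mathbb P(M_{B_{n,i}}\le u_n)+o(1)=e^{-\theta_n(\delta)\delta^{-\alpha}}+o(1).$$
Thus (b) implies (c), by (12). This proves (I).

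*Step 5: proof of (II).* Let
$$q_n(r,u)=\mathbb P\big(M_{\Xi_{\Lambda_n}^+\cap K_r}\le u\ \big|\ |X_0|>u\big).$$
For fixed $r$, this tends to $\vartheta^{(r)}$ as $n$ and $u$ both tend to infinity. Choose $r_n\to\infty$ so slowly that $r_n^k=o(|\Lambda_n|)$ and
$$\sup_{u\ge a_n^\Lambda/r_n}\big|q_n(r_n,u)-\vartheta^{(r_n)}\big|\to0 .$$
Take the cubic blocks with $\ell_n=\lceil\sqrt{r_n}\rceil$. For $t\in B_{n,i}$, we have $(B_{n,i}-t)^+\subset(\Lambda_n-t)^+\cap K_{r_n}$. By (11),
$$\theta_n(\delta)\ge q_n(r_n,u_n)-o(1)\to\vartheta_\Xi$$
for every $\delta>0$. So $\mathrm{AC}(\mathcal B)$ holds, by Lemma 14 and (12). The last assertion of (II) now follows from Step 2. ∎

### 8.3 Proof of Corollary 7

The first statement follows from (3) and Theorem 6.

For the second, [PW, Section 3.2] provides under $(\mathcal D^\Lambda)$ countably many finite sets $\mathcal E_j$, $j\in I^*$, with least element $0$. They have the property that, almost surely, $\Xi\supset\mathcal E_j-s$ for some $j$ and some $s\in\mathcal E_j$. Condition $(\mathrm{AC}^\Lambda_{\succeq,I^*})$ states that, for each $j$,
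$$\lim_l\limsup_n\mathbb P\big(M_{R^{(j)}_{l,n}}>u_n\ \big|\ M_{\mathcal E_j}>u_n\big)=0,\qquad R^{(j)}_{l,n}=\Big(\bigcup_{t:\,t+\mathcal E_j\subset\Lambda_{r_n}}(\Lambda_{r_n}-t)\Big)^+\setminus K_l .$$

Given $\epsilon>0$, there are finitely many pairs $(j,s)$ such that, for large $n$, the set $\tilde\Xi_n=\Xi_{\Lambda_{r_n}}$ contains one of the sets $\mathcal E_j-s$ with probability at least $1-\epsilon$. If it contains $\mathcal E_j-s$, then $(\tilde\Xi_n^+\setminus K_l)+s\subset R^{(j)}_{l-\|s\|,n}$, because $s\succeq0$. Given such a $\tilde\Xi_n$, stationarity bounds the probability in $\mathrm{AC}(\mathcal B)$ by
$$|\mathcal E_j|\,\mathbb P\big(M_{R^{(j)}_{l-\|s\|,n}}>u_n\ \big|\ M_{\mathcal E_j}>u_n\big).$$
Hence $\mathrm{AC}(\mathcal B)$ holds, and Theorem 6 applies. ∎

### 8.4 Proof of Theorem 8

(I) With $a_n=|A|n$, we have
$$\mathbb P(M_{\Lambda_n}\le\delta a_n^\Lambda)=\exp\Big(-\frac{|\Lambda_n+A|}{\delta|A||\Lambda_n|}\Big).$$
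The claim follows from Proposition 2.

(II) Choose $c_s>0$ with $\sum_sc_s=1$ such that the ratios $c_s/c_{s'}$, $s\ne s'$, are all different. Normalized inverse squares of distinct primes will do. Let $X_t=\max_sc_{t-s}Z_s$.

This is the max-stable field with $V_t=c_{J+t}/c_J$, where $\mathbb P(J=j)=c_j$. Since $V_0=1$, we have $\Theta=V$, which is summable. By Theorem 12, whose proof does not use the present theorem, $(\mathcal L^\Lambda)$ implies $N_n^\Lambda\stackrel d\to N^\Xi$. By compactness, it remains to show that the law of $N^\Xi$ determines that of $\Xi$.

The law of an infinitely divisible point process determines its Lévy measure [K, Chapter 3]. Here that measure is the image of $y^{-2}dy\otimes\mathbb P$ under $(y,Q)\mapsto\sum_{t\in\Xi}\varepsilon_{yQ_t}$. Since $y$ is the sum of the atoms, it determines the law of
$$\sum_{t\in\Xi}\varepsilon_{Q_t}=\sum_{t\in D}\varepsilon_{c_t/c(D)},\qquad D=\Xi+J,\quad c(D)=\sum_{t\in D}c_t .$$
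If $|D|\ge2$, the ratios of the atoms identify $D$. So for bounded $f$, the variable
$$F=\sum_{t\in D}\frac{c_t}{c(D)}f(D-t)$$
is a measurable function of this point measure. This is also true if $|D|=1$, since then $F=f(\{0\})$. By (4),
$$\mathbb EF=\sum_{j,s}c_jc_{j+s}\,\mathbb E\Big[\frac{f(\Xi-s)\mathbf 1(s\in\Xi)}{c(\Xi+j)}\Big]=\sum_{j,s}c_jc_{j+s}\,\mathbb E\Big[\frac{f(\Xi)\mathbf 1(-s\in\Xi)}{c(\Xi+j+s)}\Big]=\mathbb Ef(\Xi).$$
In the last step we fix $i=j+s$ and sum over $s$ first. ∎

### 8.5 Proof of Theorem 9

The next lemma holds for every stationary regularly varying field.

**Lemma 15.** *Let $\Xi$ be point-stationary.*

* (a) *If (6) holds and $\Xi_n\stackrel d\to\Xi$, with $\Xi_n$ point-stationary, then $\Phi_{\Xi_n}(g)\to\Phi_\Xi(g)$.*
* (b) *If $N_n^\Lambda\stackrel d\to N^\Xi$ for every sequence with local limit $\Xi$, then (6) holds.*

**Proof.** Let $\vartheta'=\mathbb E[1/\kappa(Y\mathbf 1_\Xi);\ \kappa(Y)<\infty]\le\vartheta_\Xi$. By Lemma 13(b), applied to $\Xi$ and to $\mathbb Z^k$, condition (6) is equivalent to $\vartheta'=\vartheta_\Xi$. When $\kappa(Y)<\infty$, the map $A\mapsto1/\kappa(Y\mathbf 1_A)$ depends on finitely many sites. So $\Xi_n\stackrel d\to\Xi$ implies
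$$\mathbb E[1/\kappa(Y\mathbf 1_{\Xi_n});\ \kappa(Y)<\infty]\to\vartheta'.\tag{16}$$

(a) By (16), $\liminf_n\vartheta_{\Xi_n}\ge\vartheta_\Xi$. Apply Lemma 14 to $\eta_n=Y\mathbf 1_{\Xi_n}$, and use (9).

(b) For an integer $L\ge1$, let $w(x)=\mathbf 1(|x_0|>1)/\kappa(x\mathbf 1_{L\mathbb Z^k})$. Each coset of $L\mathbb Z^k$ contributes at most $1$ to $\bar w$, so $\bar w\le L^k$. By Lemma 13(a) for the set $\mathbb Z^k$,
$$\kappa(Y\mathbf 1_{L\mathbb Z^k})=\infty\quad\text{a.s. on }\{\kappa(Y)=\infty\}.\tag{17}$$

By Proposition 3, there is a sequence $(A_j)$ with local limit $\Xi$. Choose integers $L_j>\operatorname{diam}A_j+j$ and put
$$A_{j,m}=A_j+L_j\{1,\dots,m\}^k .$$
As $m\to\infty$, these sets have local limit $\Xi_j=\Xi_{A_j}+L_j\mathbb Z^k$. We have $\Xi_j\stackrel d\to\Xi$ and $\Xi_j\supset L_j\mathbb Z^k$. So (16) and (17) give $\vartheta_{\Xi_j}\to\vartheta'$.

Fix $\delta>0$. By (13), we can choose $m_j$ such that $\Lambda_j=A_{j,m_j}$ satisfies
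$$\mathbb P(M_{\Lambda_j}>\delta a_j^\Lambda)\le\vartheta_{\Xi_j}\delta^{-\alpha}+1/j .$$
The translates of $A_j$ that make up $\Lambda_j$ are at distance larger than $j$, so $(\Lambda_j)$ has local limit $\Xi$. The hypothesis and (15) yield
$$1-e^{-\vartheta_\Xi\delta^{-\alpha}}\le\vartheta'\delta^{-\alpha}.$$
Multiplying by $\delta^\alpha$ and letting $\delta\to\infty$ gives $\vartheta_\Xi\le\vartheta'$. ∎

*(i) is equivalent to (ii).* Assume (i). Lemma 15(b) with $\Xi=\{0\}$ gives $\|\Theta\|_\alpha<\infty$ a.s., so (6) holds for every $\Xi$. Any sequence of sets $A_n$ with $|A_n|=n$ has, within each subsequence, a further subsequence with a local limit $\Xi$. Along it, both terms in (ii) tend to $e^{-\Phi_\Xi(g)}$, by (i) and Lemma 15(a). This proves (ii). The converse follows from Lemma 15(a).

*(i) implies (UI).* It suffices to show that any sequence $S_{A_j,\delta a_{n_j}}$ with $|A_j|\le n_j$ has a uniformly integrable subsequence. This is clear if $n_j$ is bounded along a subsequence.

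Otherwise, enlarge $A_j$ so that $|A_j|=n_j$, and pass to a subsequence with a local limit $\Xi$. By (15), the variables converge in law to $N^\Xi(|z|>\delta)$. Their means tend to $\delta^{-\alpha}$, which is the mean of the limit by (5) and (ii). Being nonnegative, they are uniformly integrable.

*(i) implies (IM).* Let $|A_j|+|B_j|\le n_j\to\infty$ and $\operatorname{dist}(A_j,B_j)\to\infty$. Passing to subsequences, we may assume that $|A_j|/n_j\to\lambda$ and $|B_j|/n_j\to\lambda'$. If $\lambda\lambda'=0$, the difference in (IM) tends to $0$ by (1).

Otherwise, we may also assume that $(A_j)$ and $(B_j)$ have local limits $\Xi$ and $\Xi'$. Since $a_{|A_j|}/a_{n_j}\to\lambda^{1/\alpha}$, statement (i) and scaling give
$$\Psi_{A_j,a_{n_j}}(g)\to e^{-\lambda\Phi_\Xi(g)},\qquad\Psi_{B_j,a_{n_j}}(g)\to e^{-\lambda'\Phi_{\Xi'}(g)}.$$
The local limit of $A_j\cup B_j$ is the mixture of $\Xi$ and $\Xi'$ with weights proportional to $\lambda$ and $\lambda'$. As $\Phi_\Xi(g)$ is affine in the law of $\Xi$, we get
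$$\Psi_{A_j\cup B_j,a_{n_j}}(g)\to e^{-\lambda\Phi_\Xi(g)-\lambda'\Phi_{\Xi'}(g)}.$$
This proves (IM).

*(iii) implies (i).* Assume $(\mathcal L^\Lambda)$, and take the cubic blocks of Theorem 6(II), so that (14) holds. Let $g$ vanish on $\{|z|\le\delta\}$. Write $u_n=\delta a_n^\Lambda$, $S=S_{\Lambda_n,u_n}$ and $\Psi_A=\Psi_{A,a_n^\Lambda}(g)$.

Fix an integer $q$. Give the blocks iid colours, uniform on $\{1,\dots,q\}$ and independent of $X$. Let $G_c$ be the union of the blocks of colour $c$. The sets $G_c$ are at mutual distance at least $\ell_n\to\infty$. By (1) and $q-1$ applications of (IM), we have, uniformly in the colouring,
$$\Psi_{\Lambda_n}=\prod_{c=1}^q\Psi_{G_c}+o(1).$$

Since $1-\Psi_{G_c}\le|G_c|p(u_n)$,
$$\Big|\prod_c\Psi_{G_c}-e^{-\sum_c(1-\Psi_{G_c})}\Big|\le p(u_n)^2\sum_c|G_c|^2 .$$
The mean of the right side over the colourings is at most
$$p(u_n)^2\Big(b_n\max_i|B_{n,i}|+\frac{b_n^2}q\Big)\to\frac{\delta^{-2\alpha}}q .$$

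It remains to compare the colour classes with the blocks. Put $\xi_A=\sum_{t\in A}g(X_t/a_n^\Lambda)$. The quantity
$$\sum_i\big(1-e^{-\xi_{B_{n,i}}}\big)-\sum_c\big(1-e^{-\xi_{G_c}}\big)$$
lies between $0$ and $S$. It vanishes unless two blocks that contain an exceedance of $u_n$ have the same colour. Given $X$, this has probability at most $\min(1,S^2/q)$.

Averaging over the colourings and using (14), we obtain
$$\limsup_n\big|\Psi_{\Lambda_n}-e^{-\Phi_\Xi(g)}\big|\le\frac{\delta^{-2\alpha}}q+\sup_n\mathbb E\big[S\min(1,S^2/q)\big].$$
By (UI), the right side tends to $0$ as $q\to\infty$. ∎

### 8.6 Proof of Corollary 10

*Case 1.* The difference in (IM) is at most $\rho^*(\ell)$. For (UI), we use the random sign argument of Bradley [B1]. Choose $m$ with $\rho^*(m)\le1/2$, and let $A$ lie in one coset of $m\mathbb Z^k$.

Split $A$ into two parts, and let $T$ and $T'$ be the centred numbers of exceedances of $u$ in them. Then $|\mathbb ETT'|\le(\mathbb ET^2+\mathbb ET'^2)/4$, whence
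$$\mathbb E(T+T')^2\le3\,\mathbb E(T-T')^2 .$$
Averaging over all splittings gives $\operatorname{Var}S_{A,u}\le3|A|p(u)$. For a general $A$, the Cauchy–Schwarz inequality over the cosets gives
$$\operatorname{Var}S_{A,u}\le3m^k|A|p(u).\tag{18}$$
So the family in (UI) is bounded in $L^2$.

*Case 2.* Let $\Delta_{n,m}(\epsilon)=n\,\mathbb P(|X_0-X_0^{(m)}|>\epsilon a_n)$. Let $g$ vanish on $\{|z|\le\delta\}$ and have modulus of continuity $\omega_g$. For $|A|\le n$ and $\epsilon<\delta/2$, replacing $X$ by $X^{(m)}$ changes $\Psi_{A,a_n}(g)$ by at most
$$\|g\|_\infty\,\Delta_{n,m}(\epsilon)+\omega_g(\epsilon)\,np(\delta a_n/2).$$
For $X^{(m)}$, the difference in (IM) vanishes when $\ell>m$. Letting $m\to\infty$ and then $\epsilon\to0$ proves (IM).

Next, $S_{A,\delta a_n}\le S'+S''$, where $S'$ and $S''$ count the exceedances of $\delta a_n/2$ in $A$ by $X^{(m)}$ and by $X-X^{(m)}$. We have
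$$\mathbb ES'\le np(\delta a_n/4)+\Delta_{n,m}(\delta/4),\qquad \mathbb ES''\le\Delta_{n,m}(\delta/2).$$
For a fixed large $m$, the bound (18) applied to $X^{(m)}$, with $m+1$ in place of $m$, shows that $S'$ is bounded in $L^2$. Since $\limsup_n\Delta_{n,m}(\delta/2)$ is arbitrarily small, (UI) follows.

*Case 3.* Given a locally convergent sequence, take the cubic blocks with parameters $r_{|\Lambda_n|}$ and $\ell_{|\Lambda_n|}$. Condition $\mathrm{AC}(\mathcal B)$ is immediate.

Any family of at least two blocks is split into two nonempty families by a coordinate slab of width $\ell_{|\Lambda_n|}$. The covariance of two $[0,1]$-valued variables is at most the strong mixing coefficient of their $\sigma$-fields. By induction on the number of blocks, and by (1), the difference in $\mathcal A(\mathcal B)$ is at most
$$|\Lambda_n|\,\mathfrak a(\ell_{|\Lambda_n|})+o(1)\to0 .$$
Theorem 6 gives statement (i) of Theorem 9. ∎

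## 9 Proofs in Section 6

### 9.1 Proof of Corollary 11

The formula follows from Theorem 9, (15) and (5). If $\theta^\Lambda$ exists for an arbitrary sequence, then it equals $\vartheta_\Xi$ for any subsequential local limit $\Xi$. By Proposition 5,
$$1\ge\vartheta_\Xi\ge\mathbb E[1/\kappa(Y)]=\vartheta_{\mathbb Z^k},$$
and $\vartheta_{\mathbb Z^k}>0$ because $\|\Theta\|_\alpha<\infty$ a.s. The mixtures of $\{0\}$ and $\mathbb Z^k$ are point-stationary, hence local limits. They give every value in the interval. ∎

### 9.2 Proof of Theorem 12

Let $\nu_V(F)=\int_0^\infty\mathbb EF(yV)\,y^{-2}dy$ be the exponent measure of $X$. It is homogeneous of order $-1$ and shift invariant on $\{x\ne0\}$. Its restriction to $\{x_0>1\}$ is the law of $Y$ [WS, Section 6].

Consider
$$N'=\sum_i\sum_{t\in A}\varepsilon_{\Gamma_i^{-1}V_{i,t}/n}.$$
By the Poisson formula, and by the decomposition used for (10),
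$$-\log\mathbb Ee^{-N'(g)}=\frac1{n\delta}\,\nu_V\big(H_g(x\mathbf 1_A)\big)=\frac1\delta\,\mathbb E\Big[\frac{H_g(Y\mathbf 1_{\Xi_A})}{\kappa(Y\mathbf 1_{\Xi_A})}\Big]=\Phi_{\Xi_A}(g).$$
The last equality is (9).

The fields $N'$ and $\sum_{t\in A}\varepsilon_{X_t/n}$ agree on $(\delta,\infty)$ unless, at some $t\in A$, two of the values $\Gamma_i^{-1}V_{i,t}$ exceed $n\delta$. At each site, the number of such values is Poisson with mean $1/(n\delta)$. The exceptional event therefore has probability at most $n(n\delta)^{-2}/2$, which proves (I).

Statement (II) follows from (I) and Lemma 15. ∎
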